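\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,bm,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\Dp}{\bm\Delta_\pi}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\diag}{diag}

\title{Deep factorisation of the stable process:\\ a proof by one contour integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Lamperti--Kiu transform turns a one-dimensional $\alpha$-stable process into a Markov additive process with two phases. Kyprianou, Rivero and \c{S}eng\"ul computed the inverses of its two matrix Wiener--Hopf factors, and hence its ladder potentials. They gave separate arguments for $\alpha<1$, $\alpha=1$ and $\alpha>1$, each resting on explicit exit laws. We give a short proof that covers all $\alpha$ at once and uses no exit law. One contour integral shows that the matrix exponent, multiplied by the proposed inverse factor, continues analytically to a half-plane. A Liouville argument then identifies the factor. We also correct one misprinted coefficient in the original statement.

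\medskip
\noindent{\it Subject classification:} 60G18, 60G51, 60G52.

\noindent{\it Key words:} Stable processes, Markov additive processes, Wiener--Hopf factorisation, ladder potentials.
\end{abstract}

\section{Introduction and main results}

The characteristic exponent of a L\'evy process splits into two Wiener--Hopf factors, the Laplace exponents of its ladder height processes. Their reciprocals are the Laplace transforms of the ladder potentials, from which first passage laws are built. In explicit examples the factors can often be recognised by inspection: one writes the exponent as a product of functions analytic in opposite half-planes and appeals to uniqueness. For a stable process this produces two powers.

A stable process also carries a matrix-valued factorisation, which describes the extrema of its distance from the origin and the side on which they occur. This is the \emph{deep factorisation} of Kyprianou \cite{Deep1}. Kyprianou, Rivero and \c{S}eng\"ul \cite{KRS} found the inverse factors in closed form by way of several exit problems. Our purpose is to show that these too can be recognised directly from the exponent.

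\subsection{Results on the deep factorisation}

Let $X$ be a strictly stable process of index $\alpha\in(0,2)$ with jumps of both signs, symmetric if $\alpha=1$. Let $\rho=\mathbb{P}_0(X_1\geq0)$ and $\hat\rho=1-\rho$, and put
\[
a=a_1=\alpha\rho,\qquad b=a_{-1}=\alpha\hat\rho,\qquad \gamma=\max(\alpha-1,0).
\]
Thus $a,b\in(0,1)$ and $a+b=\alpha$. Rows and columns of matrices are indexed by $1,-1$, in that order.

Until it hits the origin, $X$ is a time change of $Je^{\xi}$, where $(\xi,J)$ is a Markov additive process (MAP) on $\R\times\{1,-1\}$. Its exponent, defined by $\mathbf{E}_{0,j}[e^{z\xi_t};J_t=k]=(e^{t\bm F(z)})_{j,k}$, is
\begin{equation}\label{eq:F}
\bm F(z)=\frac{\Gamma(\alpha-z)\Gamma(1+z)}{\pi}
\begin{pmatrix}-\sin\pi(b-z)&\sin\pi b\\ \sin\pi a&-\sin\pi(a-z)\end{pmatrix},
\qquad -1<\Re z<\alpha .
\end{equation}
This is the formula of \cite{CPR,KKPW}, rewritten with Euler's reflection formula. We use it to extend $\bm F$ meromorphically to $\C$.

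The diagonal of $\Dp=\diag(\sin\pi a,\sin\pi b)$ is proportional to the stationary law of $J$, and the dual MAP has exponent $\hat{\bm F}(z)=\Dp^{-1}\bm F(-z)^T\Dp$. Since $\Dp\bm F$ is symmetric, $\hat{\bm F}(z)=\bm F(-z)$, so the dual is $(-\xi,J)$.

Let $\bm\kappa$ and $\hat{\bm\kappa}$ be the Laplace exponents of the ascending ladder height processes of $(\xi,J)$ and of its dual. The general Wiener--Hopf theorem for MAPs (\cite[Theorem 26]{DDK}; see also \cite[Theorem 2.1]{DTW}) applies to any unkilled non-lattice MAP with a finite irreducible modulating chain. It says that the local times defining the ladder processes can be normalised so that
\begin{equation}\label{eq:WH}
-\bm F(-\lambda)=\Dp^{-1}\hat{\bm\kappa}(-\lambda)^T\Dp\,\bm\kappa(\lambda),\qquad \lambda\in\iu\R .
\end{equation}
Any other normalisation pre-multiplies $\bm\kappa$ and $\hat{\bm\kappa}$ by strictly positive diagonal matrices, so we may fix this one. Finally, let
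\[
\Psi(r,s,t)=\int_0^1u^r(1-u)^s(1+u)^t\,du .
\]
The following is \cite[Theorem 1.5]{KRS}, with its three cases merged by means of $\gamma$.

\begin{theorem}\label{thm:main}
For every $\alpha\in(0,2)$ and $\Re\lambda>0$, up to post-multiplication by constant strictly positive diagonal matrices,
\begin{align}
\bm\kappa^{-1}(\lambda)&=
\begin{pmatrix}\Psi(\lambda-1,a-1,b)&\Psi(\lambda-1,a,b-1)\\ \Psi(\lambda-1,b,a-1)&\Psi(\lambda-1,b-1,a)\end{pmatrix}\notag\\
&\qquad-\frac{\gamma}{\lambda+\gamma}
\begin{pmatrix}\Psi(\lambda-1,a-1,b-1)&\Psi(\lambda-1,a-1,b-1)\\ \Psi(\lambda-1,b-1,a-1)&\Psi(\lambda-1,b-1,a-1)\end{pmatrix}\label{eq:up}
\end{align}
and
\begin{align}
\begin{pmatrix}\frac{\Gamma(b)}{\Gamma(1-a)}&0\\0&\frac{\Gamma(a)}{\Gamma(1-b)}\end{pmatrix}\hat{\bm\kappa}^{-1}(\lambda)&=
\begin{pmatrix}\Psi(\lambda-\alpha,b-1,a)&\Psi(\lambda-\alpha,b,a-1)\\ \Psi(\lambda-\alpha,a,b-1)&\Psi(\lambda-\alpha,a-1,b)\end{pmatrix}\notag\\
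&\qquad-\frac{\gamma}{\lambda}
\begin{pmatrix}\Psi(\lambda-\alpha,b-1,a-1)&\Psi(\lambda-\alpha,b-1,a-1)\\ \Psi(\lambda-\alpha,a-1,b-1)&\Psi(\lambda-\alpha,a-1,b-1)\end{pmatrix}.\label{eq:down}
\end{align}
For $0<\Re\lambda\leq\gamma$, the right-hand side of \eqref{eq:down} is understood by analytic continuation.
\end{theorem}

\begin{rem}
For $\alpha>1$, the arXiv version of \cite{KRS} has $(\alpha-1)/(\lambda+\alpha-1)$ in place of the coefficient $\gamma/\lambda$ in \eqref{eq:down}. This is a misprint. With that coefficient, every entry on the right would blow up like $\frac12(\lambda-\alpha+1)^{-1}$ as $\lambda\downarrow\alpha-1$, whereas $\hat{\bm\kappa}^{-1}$ is finite on $(0,\infty)$. The shift $\lambda\mapsto\lambda+1-\alpha$ used in the proof in \cite{KRS} also gives $\gamma/\lambda$.
\end{rem}

Inverting the Laplace transforms gives the ladder potentials, as in \cite[Corollary 1.6]{KRS}.

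\begin{cor}\label{cor:pot}
For $j,k=\pm1$ and $t>1$, put $\phi_j(t)=(t-1)^{a_j-1}(t+1)^{a_{-j}-1}$ and
\[
v_{j,k}(t)=(t+jk)\phi_j(t)-\gamma\int_1^t\phi_j(s)\,ds .
\]
Up to post-multiplication by strictly positive diagonal matrices, the ladder processes of $(\xi,J)$ and of its dual have potential densities
\[
\bm u_{j,k}(x)=e^{(1-\alpha)x}v_{j,k}(e^x),\qquad \hat{\bm u}_{j,k}(x)=\sin(\pi a_{-j})\,v_{-j,-k}(e^x),\qquad x>0 .
\]
\end{cor}

The proof in \cite{KRS} has three parts. For $\alpha<1$ it starts from the probability that $X$ never enters an interval \cite{KPW}. For $\alpha>1$ it starts from the probability that $X$ hits a point before leaving an interval \cite{PS}. In these two cases it derives the law of the point of closest or furthest reach, converts that law into a ladder potential, and obtains the other factor from a relation proved in \cite{Deep1}. For $\alpha=1$ it combines a triple law at two-sided exit \cite{KW}, the ladder exponent of the radial Cauchy process \cite{CPP} and spatial inversion \cite{BZ}. See \cite{KP} for a textbook account of the subject, and \cite{Deep3} for isotropic processes in higher dimensions.

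We need none of these identities. The only formula about $X$ that we use is \eqref{eq:F}, the matrix to be factorised. Beyond it we use the general identity \eqref{eq:WH} and standard path properties. Our proof is a verification: it takes the form of the answer from \cite{KRS}, and it does not address the other results of that paper.

The tools are classical. Gluing across a line and applying Liouville's theorem is the Wiener--Hopf technique itself \cite{Noble}; Kuznetsov \cite{Kuz} used such arguments to identify explicit factors of L\'evy processes. D\"oring, Trottner and Watson \cite{DTW} prove uniqueness theorems for \eqref{eq:WH} among exponents of MAP subordinators. Lemma \ref{lem:id} below is in the same spirit, but its candidate need not be known to come from such an exponent. Our contour integral is the usual derivation of a connection formula for the hypergeometric function (see \cite[Chapter 2]{AAR}), and Profeta and Simon \cite{PS} have already used a formula of this kind to unify the exit laws of $X$. The weight $\cos t$ in \eqref{eq:Laurent} is the device familiar from Newman's proof of the prime number theorem \cite{Newman}. The symmetry \eqref{eq:sym} is the matrix identity behind the Riesz--Bogdan--\.Zak transform of \cite{Deep1}.

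\subsection{Outline of the paper}

Section \ref{sec:maps} gives a criterion for a matrix function to be an inverse ladder exponent. Section \ref{sec:proof} checks the criterion for \eqref{eq:up} and \eqref{eq:down}.

\section{Markov additive processes}\label{sec:maps}

Everything in this section holds equally for the dual MAP, because transposing \eqref{eq:WH} gives the same identity with the hatted and unhatted quantities exchanged. We write $\bm 1=(1,1)^T$, and $C$ denotes a constant that may change from line to line.

\subsection{Ladder height processes}

The ascending ladder height process $(H^+,J^+)$ is $(\xi,J)$ run in the local time at its maximum, and $\mathbf{E}_{0,j}[e^{-\lambda H^+_t};J^+_t=k]=(e^{-t\bm\kappa(\lambda)})_{j,k}$. Integrating in $t$ shows that $\bm\kappa^{-1}$ is the Laplace transform of its potential measure. As for any possibly killed MAP with non-decreasing ordinate (see \cite[Section 2]{DTW}),
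\begin{equation}\label{eq:kappa}
\bm\kappa_{j,j}(\lambda)=\Phi_j(\lambda)+\nu_j([0,\infty)),\qquad
\bm\kappa_{j,-j}(\lambda)=-\int_{[0,\infty)}e^{-\lambda x}\,\nu_j(dx),
\end{equation}
where $\Phi_j$ is a Bernstein function and $\nu_j$ is a finite measure. Hence $\bm\kappa$ is continuous on $\{\Re\lambda\geq0\}$ and holomorphic in its interior. Its diagonal entries are $O(1+|\lambda|)$ there, and its off-diagonal entries are bounded. If $\sup_t\xi_t=\infty$ almost surely, the ladder process is not killed, and so $\bm\kappa(0)\bm1=0$.

Neither $\Phi_j$ vanishes identically. Indeed, $X$ enters both half-lines immediately, so $\xi$ makes new maxima and minima before $J$ first jumps. For $s=\Re\lambda>0$, formula \eqref{eq:kappa} and the concavity of $\Phi_j$ give
\[
|\bm\kappa_{j,j}(\lambda)|-|\bm\kappa_{j,-j}(\lambda)|\geq\Re\Phi_j(\lambda)\geq\Phi_j(s)\geq\Phi_j(1)\min(s,1)>0 .
\]
By this diagonal dominance, $\bm\kappa(\lambda)$ is invertible and
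\begin{equation}\label{eq:inv}
\|\bm\kappa^{-1}(\lambda)\|\leq C(1+1/\Re\lambda),\qquad \Re\lambda>0 .
\end{equation}
The matrix of sines in \eqref{eq:F} has determinant $-\sin(\pi z)\sin\pi(\alpha-z)$. By \eqref{eq:WH}, both ladder exponents are therefore also invertible on $\iu\R\setminus\{0\}$. Note too that the kernel of $\bm F(0)$ is spanned by $\bm 1$.

\subsection{Identification of the inverse factor}

Call a matrix function \emph{tame} on a closed half-plane if it is holomorphic in a neighbourhood of the half-plane and is bounded on the half-plane by a polynomial in $|\lambda|$.

\begin{lemma}\label{lem:id}
Suppose that a $2\times2$ matrix function $\bm K$ has the following properties.
\begin{enumerate}[label=\rm(\roman*)]
\item $\lambda\bm K(\lambda)$ is tame on $\{\Re\lambda\geq0\}$. Either it vanishes at $0$, or $\sup_t\xi_t=\infty$ almost surely.
\item On $\iu\R\setminus\{0\}$, the function $-\bm F(-\lambda)\bm K(\lambda)$ agrees with a function $\bm R(\lambda)$ that is tame on $\{\Re\lambda\leq0\}$.
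\item For $j=\pm1$, as $\lambda\to+\infty$ through real values, $\bm K_{j,j}(\lambda)$ is eventually positive and tends to $0$, and $\lambda\bm K_{j,-j}(\lambda)\to0$.
\end{enumerate}
Then $\bm\kappa(\lambda)\bm K(\lambda)$ is a constant strictly positive diagonal matrix on $\{\Re\lambda>0\}$.
\end{lemma}

\begin{proof}
For $\lambda\neq0$, define
\[
\bm E(\lambda)=\begin{cases}
\bm\kappa(\lambda)\bm K(\lambda),&\Re\lambda\geq0,\\[2pt]
\Dp^{-1}\hat{\bm\kappa}^{-1}(-\lambda)^T\Dp\bm R(\lambda),&\Re\lambda\leq0 .
\end{cases}
\]
The two expressions agree on the imaginary axis, by \eqref{eq:WH} and (ii). By Morera's theorem, $\bm E$ is holomorphic on $\C\setminus\{0\}$; let $\sum_n\bm E_n\lambda^n$ be its Laurent series. Tameness and the bound \eqref{eq:inv} for $\hat{\bm\kappa}$ give $|\Re\lambda|\,\|\bm E(\lambda)\|\leq C(1+|\lambda|)^N$ for some $N$. Hence, for all $n\in\mathbb Z$ and $r>0$,
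\begin{equation}\label{eq:Laurent}
\big\|r^n\bm E_{n-1}+r^{n+2}\bm E_{n+1}\big\|
=\Big\|\frac1\pi\int_0^{2\pi}r\cos t\;\bm E(re^{\iu t})\,e^{-\iu nt}\,dt\Big\|\leq C(1+r)^N .
\end{equation}
Letting $r\downarrow0$ and $r\uparrow\infty$ shows that $\bm E(\lambda)$ is $\bm E_{-1}/\lambda$ plus a polynomial. By (iii), $\bm E(\lambda)=o(\lambda)$ as $\lambda\to+\infty$, so the polynomial is the constant $\bm E_0$.

Let $\bm A$ be the value of $\lambda\bm K(\lambda)$ at $0$, so that $\bm E_{-1}=\bm\kappa(0)\bm A$. Since $\bm R$ has no pole at $0$, we have $\bm F(0)\bm A=0$. The columns of $\bm A$ are therefore multiples of $\bm 1$. By (i), either $\bm A=0$ or $\bm\kappa(0)\bm1=0$. In both cases $\bm E_{-1}=0$, and so $\bm E\equiv\bm E_0$.

Finally, let $\lambda\to+\infty$. By (iii),
\[
(\bm E_0)_{j,-j}=\bm\kappa_{j,j}\bm K_{j,-j}+\bm\kappa_{j,-j}\bm K_{-j,-j}=O(\lambda)\,o(1/\lambda)+O(1)\,o(1)\to0,
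\]
so $\bm E_0$ is diagonal. Then $\bm K_{j,j}=(\bm\kappa^{-1})_{j,j}(\bm E_0)_{j,j}$. For large real $\lambda$ we have $\bm K_{j,j}>0$ and $(\bm\kappa^{-1})_{j,j}\geq0$, whence $(\bm E_0)_{j,j}>0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Both matrices in the theorem are built from the column vector $\bm p=(p_1,p_{-1})^T$, where
\[
p_j(\lambda)=\int_0^1u^{\lambda-1}w_j(u)\,du,\qquad w_j(u)=(1-u)^{a_j-1}(1+u)^{a_{-j}-1}.
\]
Since $w_j(u)=1+O(u)$ near $0$, the function $p_j(\lambda)-1/\lambda=\int_0^1u^{\lambda-1}(w_j(u)-1)\,du$ is holomorphic for $\Re\lambda>-1$ and bounded for $\Re\lambda\geq-\gamma$. We extend $\bm p$ accordingly. The one computation we need is the following.

\begin{lemma}\label{lem:contour}
Let $\bm S=\diag(1,-1)$ and $g(\lambda)=\Gamma(1-\lambda)/\Gamma(1-\alpha-\lambda)$. As meromorphic functions on the strip $-1<\Re\lambda<2-\alpha$,
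\[
-\bm F(-\lambda)\,\bm p(\lambda)=g(\lambda)\,\bm p(2-\alpha-\lambda),\qquad
-\bm F(-\lambda)\,\bm S\bm p(\lambda+1)=g(\lambda)\,\bm S\bm p(1-\alpha-\lambda).
\]
\end{lemma}

We first deduce the theorem, and prove the lemma afterwards.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The integrand of $p_j(\lambda)\pm p_j(\lambda+1)$ is $u^{\lambda-1}(1\pm u)w_j(u)$. Hence the right-hand side of \eqref{eq:up} is the matrix
\begin{equation}\label{eq:K}
\bm K_{j,k}(\lambda)=\frac{\lambda}{\lambda+\gamma}\,p_j(\lambda)+jk\,p_j(\lambda+1).
\end{equation}
Its $k$-th column is $\frac{\lambda}{\lambda+\gamma}\bm p(\lambda)+k\bm S\bm p(\lambda+1)$. So Lemma \ref{lem:contour} gives $-\bm F(-\lambda)\bm K(\lambda)=\bm R(\lambda)$ on the strip, where
\begin{equation}\label{eq:R}
\bm R_{j,k}(\lambda)=g(\lambda)\Big(\frac{\lambda}{\lambda+\gamma}\,p_j(2-\alpha-\lambda)+jk\,p_j(1-\alpha-\lambda)\Big).
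\end{equation}

\emph{The factor $\bm\kappa$.} We check the hypotheses of Lemma \ref{lem:id}. Put $\hat\gamma=\max(1-\alpha,0)=\gamma+1-\alpha$.

(i) By \eqref{eq:K}, $(\lambda+\gamma)\bm K(\lambda)$ is tame on $\{\Re\lambda\geq-\gamma\}$. Thus $\bm K$ has a pole at $0$ only if $\alpha\leq1$. In that case $X$ is unbounded and never hits the origin, so $\sup_t\xi_t=\infty$.

(ii) On $\{\Re\lambda\leq\hat\gamma\}$ we have $\Re(1-\alpha-\lambda)\geq-\gamma$. The bracket in \eqref{eq:R} therefore has at most one singularity there, a simple pole at $1-\alpha$, and it is bounded away from that point. On the same half-plane $g$ is holomorphic, vanishes at $1-\alpha$, and is $O(|\lambda|^\alpha)$ at infinity by Stirling's formula. So $\bm R$ is tame on $\{\Re\lambda\leq\hat\gamma\}$.

(iii) As $\lambda\to+\infty$, the positive function $p_j(\lambda)$ tends to $0$, and hence so does the positive function $\bm K_{j,j}(\lambda)$. Moreover
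\[
\lambda\bm K_{j,-j}(\lambda)=\int_0^1\lambda u^{\lambda-1}(1-u)^{a_j}(1+u)^{a_{-j}-1}\,du-\frac{\gamma\lambda}{\lambda+\gamma}\,p_j(\lambda)\to0,
\]
because the probability measures $\lambda u^{\lambda-1}du$ converge weakly to the unit mass at $1$.

Lemma \ref{lem:id} now gives \eqref{eq:up}.

\emph{The factor $\hat{\bm\kappa}$.} Let
\[
\bm T=\begin{pmatrix}0&\sin\pi b\\ \sin\pi a&0\end{pmatrix},\qquad \bm P=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
The matrix of sines in \eqref{eq:F} is $\bm T$ plus a diagonal matrix. Replacing $z$ by $\alpha-1-z$ exchanges the two diagonal entries of $\bm F$ and changes nothing else. Conjugation by $\bm T$ has the same effect, so
\begin{equation}\label{eq:sym}
\bm F(z)\,\bm T=\bm T\,\bm F(\alpha-1-z).
\end{equation}
Define $\hat{\bm K}(\lambda)=\bm T\bm K(\lambda+1-\alpha)\bm P$, that is,
\begin{equation}\label{eq:Khat}
\hat{\bm K}_{j,k}(\lambda)=\sin(\pi a_{-j})\,\bm K_{-j,-k}(\lambda+1-\alpha).
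\end{equation}
We check that $\hat{\bm K}$ satisfies the hypotheses of Lemma \ref{lem:id} for the dual MAP $(-\xi,J)$.

(i) The function $(\lambda+\hat\gamma)\hat{\bm K}(\lambda)$ is tame on $\{\Re\lambda\geq-\hat\gamma\}$, so there is a pole at $0$ only if $\alpha\geq1$. In that case $X$ comes arbitrarily close to the origin before hitting it (if it ever does), so $\sup_t(-\xi_t)=\infty$.

(ii) By \eqref{eq:sym}, for $\lambda\in\iu\R\setminus\{0\}$,
\[
-\hat{\bm F}(-\lambda)\hat{\bm K}(\lambda)=-\bm F(\lambda)\bm T\bm K(\lambda+1-\alpha)\bm P=\bm T\bm R(\lambda+1-\alpha)\bm P,
\]
and the right-hand side is tame on $\{\Re\lambda\leq\gamma\}$.

(iii) This is inherited from $\bm K$ through \eqref{eq:Khat}.

Hence $\hat{\bm\kappa}^{-1}=\hat{\bm K}$ up to post-multiplication by a strictly positive diagonal matrix. This is \eqref{eq:down}, because $\gamma/(\lambda+\hat\gamma)=\gamma/\lambda$ and
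\[
\frac{\Gamma(b)}{\Gamma(1-a)}\sin\pi b=\frac{\pi}{\Gamma(1-a)\Gamma(1-b)}=\frac{\Gamma(a)}{\Gamma(1-b)}\sin\pi a .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:contour}]
Take $\lambda\in(0,2-\alpha)$ and put $\mu=2-\alpha-\lambda$. With principal branches, the function
\[
f(z)=z^{\lambda-1}(1-z)^{a-1}(1+z)^{b-1}
\]
is holomorphic in the upper half-plane. It has integrable singularities at $-1,0,1$ and is $O(|z|^{-1-\mu})$ at infinity. By Cauchy's theorem, its boundary values have integral zero over $\R$. Split $\R$ at $-1,0,1$, and substitute $z=-1/u$, $-u$, $u$, $1/u$ on the four intervals, from left to right. This gives
\[
e^{\iu\pi(\lambda+b)}p_{-1}(\mu)-e^{\iu\pi\lambda}p_{-1}(\lambda)+p_1(\lambda)-e^{-\iu\pi a}p_1(\mu)=0 .
\]
Multiplying by $e^{-\iu\pi(\lambda+b)}$ and taking imaginary parts, we find
\[
\sin\pi(b+\lambda)\;p_1(\lambda)-\sin\pi b\;p_{-1}(\lambda)=\sin\pi(\alpha+\lambda)\;p_1(\mu).
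\]
This is the first row of the identity
\begin{equation}\label{eq:M}
\bm M(\lambda)\bm p(\lambda)=\sin\pi(\alpha+\lambda)\;\bm p(2-\alpha-\lambda),\qquad
\bm M(\lambda)=\begin{pmatrix}\sin\pi(b+\lambda)&-\sin\pi b\\-\sin\pi a&\sin\pi(a+\lambda)\end{pmatrix},
\end{equation}
and the second row follows on exchanging $a$ and $b$. By analytic continuation, \eqref{eq:M} holds for $-1<\Re\lambda<3-\alpha$. Since $\bm M(\lambda)\bm S=-\bm S\bm M(\lambda+1)$, applying \eqref{eq:M} at $\lambda+1$ gives
\begin{equation}\label{eq:M2}
\bm M(\lambda)\bm S\bm p(\lambda+1)=\sin\pi(\alpha+\lambda)\;\bm S\bm p(1-\alpha-\lambda),\qquad -2<\Re\lambda<2-\alpha .
\end{equation}
Now multiply \eqref{eq:M} and \eqref{eq:M2} by $\pi^{-1}\Gamma(\alpha+\lambda)\Gamma(1-\lambda)$. This turns $\bm M(\lambda)$ into $-\bm F(-\lambda)$, by \eqref{eq:F}, and $\sin\pi(\alpha+\lambda)$ into $g(\lambda)$, by the reflection formula.
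\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pot}]
The function $p_j$ is the Laplace transform of $w_j(e^{-x})=e^{(2-\alpha)x}\phi_j(e^x)$, and $\gamma/(\lambda+\gamma)$ is that of $\gamma e^{-\gamma x}$. Since $\lambda/(\lambda+\gamma)=1-\gamma/(\lambda+\gamma)$, inverting \eqref{eq:K} gives $\bm u$. Then \eqref{eq:Khat} gives $\hat{\bm u}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAR} G.~E. Andrews, R. Askey and R. Roy. \emph{Special Functions}. Cambridge University Press, 1999.

\bibitem{BZ} K. Bogdan and T. \.Zak. On Kelvin transformation. \emph{J. Theoret. Probab.} 19 (2006), 89--120.

\bibitem{CPP} M.~E. Caballero, J.~C. Pardo and J.~L. P\'erez. Explicit identities for L\'evy processes associated to symmetric stable processes. \emph{Bernoulli} 17 (2011), 34--59.

\bibitem{CPR} L. Chaumont, H. Pant\'{\i} and V. Rivero. The Lamperti representation of real-valued self-similar Markov processes. \emph{Bernoulli} 19 (2013), 2494--2523.

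\bibitem{DDK} S. Dereich, L. D\"oring and A.~E. Kyprianou. Real self-similar processes started from the origin. \emph{Ann. Probab.} 45 (2017), 1952--2003.

\bibitem{DTW} L. D\"oring, L. Trottner and A.~R. Watson. Markov additive friendships. arXiv:2308.09432.

\bibitem{Kuz} A. Kuznetsov. Wiener--Hopf factorization and distribution of extrema for a family of L\'evy processes. \emph{Ann. Appl. Probab.} 20 (2010), 1801--1830.

\bibitem{KKPW} A. Kuznetsov, A.~E. Kyprianou, J.~C. Pardo and A.~R. Watson. The hitting time of zero for a stable process. \emph{Electron. J. Probab.} 19 (2014), no.~30.

\bibitem{Deep1} A.~E. Kyprianou. Deep factorisation of the stable process. \emph{Electron. J. Probab.} 21 (2016), no.~23.

\bibitem{KP} A.~E. Kyprianou and J.~C. Pardo. \emph{Stable L\'evy Processes via Lamperti-Type Representations}. Cambridge University Press, 2022.

\bibitem{KPW} A.~E. Kyprianou, J.~C. Pardo and A.~R. Watson. Hitting distributions of $\alpha$-stable processes via path censoring and self-similarity. \emph{Ann. Probab.} 42 (2014), 398--430.

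\bibitem{Deep3} A.~E. Kyprianou, V. Rivero and W. Satitkanitkul. Deep factorisation of the stable process III: the view from radial excursion theory and the point of closest reach. \emph{Potential Anal.} 53 (2020), 1347--1375.

\bibitem{KRS} A.~E. Kyprianou, V. Rivero and B. \c{S}eng\"ul. Deep factorisation of the stable process II: potentials and applications. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 54 (2018), 343--362. Statement numbers refer to arXiv:1511.06356.

\bibitem{KW} A.~E. Kyprianou and A.~R. Watson. Potentials of stable processes. In \emph{S\'eminaire de Probabilit\'es XLVI}, Springer, 2014.

\bibitem{Newman} D.~J. Newman. Simple analytic proof of the prime number theorem. \emph{Amer. Math. Monthly} 87 (1980), 693--696.

\bibitem{Noble} B. Noble. \emph{Methods Based on the Wiener--Hopf Technique for the Solution of Partial Differential Equations}. Pergamon Press, 1958.

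\bibitem{PS} C. Profeta and T. Simon. On the harmonic measure of stable processes. In \emph{S\'eminaire de Probabilit\'es XLVIII}, Springer, 2016.

\end{thebibliography}

\end{document}
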